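\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{lm}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Racah's sum, $6j$ symbols and a short proof of the complete asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ponzano-Regge formula for the $SU(2)$ $6j$ symbol, together with its complete asymptotic expansion and the alternation of cosines and sines in consecutive orders. Racah's sum is written exactly as a one-dimensional contour integral. The volume and the dihedral angles of the tetrahedron come from the factorization of one quadratic polynomial, and the contour is the curve on which the derivative of the action is real. The alternation then follows from the three-term recursion relation and Euler's identity for homogeneous functions. The result holds for integer and half-integer spins, uniformly on compact sets of non-degenerate shapes.
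\end{abstract}

\section{Introduction}

The $SU(2)$ $6j$ symbol is the amplitude of a tetrahedron in the Ponzano-Regge model of $3$D quantum gravity. Its link to gravity is the observation \cite{PR} that for large spins it oscillates with the Regge action. Dupuis and Livine \cite{DL1,DL2} conjectured that the corrections oscillate alternately with the sine and the cosine of the same phase, provided one expands in the lengths $l_e=j_e+\frac12$. Kami\'nski and Steinhaus \cite{KS} derived both statements with modified coherent states. Our aim is a simpler proof of their result.

Let $\cT\subset\mathbb{R}^6$ be the open cone of edge lengths $l=(l_e)$ of non-degenerate Euclidean tetrahedra. We write $V$ for the volume, $\theta_e\in(0,\pi)$ for the exterior dihedral angles and $S=\sum_e l_e\theta_e$ for the Regge action. We call $l\in\cT$ \emph{admissible} if all $j_e=l_e-\frac12$ lie in $\frac12\mathbb{Z}_{\geq0}$ and the spins around each face add up to an integer.

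\begin{thm}
There are smooth real functions $A_0=1,A_1,A_2,\ldots$ on $\cT$, with $A_n$ homogeneous of degree $-n$, such that for every $M\geq1$ and admissible $l$
\begin{equation}\label{eq:main}
\{6j\}=\frac{1}{\sqrt{12\pi V}}\left(\sum_{n<M}A_n(l)\cos\Big(S+\frac{\pi}{4}+\frac{n\pi}{2}\Big)+O\big(|l|^{-M}\big)\right) .
\end{equation}
The error is uniform as $|l|\to\infty$ with $l/|l|$ in a compact subset of $\cT$.
\end{thm}

All estimates below are meant with this uniformity.

\subsection{Racah's sum and the leading order}

The leading term was proved by Roberts \cite{Roberts} by geometric quantization. Other derivations use Toeplitz operators \cite{Charles}, semiclassical mechanics \cite{Aquilanti} or group integrals for the square of the symbol \cite{FL}. The proof in \cite{KS} needs two successive multidimensional stationary phase approximations, a $7\times7$ Hessian and a separate analysis of signs.

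The most elementary derivation, and the closest to ours, is due to Gurau \cite{Gurau}. He applies Stirling's formula to Racah's sum and finds a quadratic saddle point equation whose roots encode the tetrahedron. The action used below is his, written in the variables $l_e$ as in \cite{DL1}. In those papers, however, the alternating sum is replaced by an integral without an error estimate, no contour through the complex saddle points is given, and the geometry is identified by long computations. We replace the first step by the residue theorem, construct the contour, and obtain the geometry from a single factorization. Related quadratic equations occur in the trigonometry of tetrahedra \cite{Rudenko}.

\subsection{Higher orders and the recursion relation}

The existence of an expansion along rays is known for all spin networks \cite{GV}, and the isosceles $6j$ symbol was expanded to all orders in \cite{BLSS}. The alternating form is not visible in Racah's sum: already at next to leading order (NLO) it could only be checked numerically in \cite{DL1}.

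The idea of deducing it from the Schulten-Gordon recursion relation \cite{SG}, with integration constants fixed by symmetry and homogeneity, is due to Dupuis and Livine \cite{DL2}. They carried it out by explicit computation for the first three corrections of the isosceles symbol. We show that a reflection symmetry of the recursion handles all orders and all tetrahedra at once.

\subsection{Organization of the paper}

Section \ref{sec:integral} turns the $6j$ symbol into a contour integral. In section \ref{sec:stationary} we find the stationary point and the contour, and obtain \eqref{eq:main} with complex coefficients. Section \ref{sec:DL} proves the alternation, and section \ref{sec:discussion} contains some closing remarks. Two elementary identities are checked in appendix \ref{app}.

We quote Racah's formula, the recursion relation, Stirling's series and Laplace's method, and state each where it is used. No result of \cite{KS,Gurau,DL1,DL2} is assumed.

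\section{The $6j$ symbol as a contour integral}\label{sec:integral}

We write $l=(a,b,c,a',b',c')$, where the unprimed and primed lengths belong to the two rows of the symbol, so that $a'$ is opposite to $a$, and so on. The perimeters of the faces and of the quadrilaterals are
\begin{equation}
\begin{gathered}
v_1=a+b+c,\quad v_2=a+b'+c',\quad v_3=a'+b+c',\quad v_4=a'+b'+c,\\
p_1=b+b'+c+c',\quad p_2=a+a'+c+c',\quad p_3=a+a'+b+b' .
\end{gathered}
\end{equation}
Throughout, $r=1,\ldots,4$ and $k=1,2,3$. We have $\sum v_r=\sum p_k$, and the triangle inequalities say that $0<v_r<p_k$. For admissible $l$, $v_r\in\mathbb{Z}+\frac12$ and $p_k\in\mathbb{Z}$.

\subsection{Racah's formula}

With the usual summation index shifted by $2$, Racah's formula \cite{Racah} reads
\begin{equation}\label{eq:Racah}
\{6j\}=\sum_{\max v_r<n\leq\min p_k}(-1)^nT(n),
\end{equation}
where $n$ is an integer and
\begin{equation}
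T(x)=\left(\frac{\prod_{k,r}\Gamma(p_k-v_r+\frac12)}{\prod_r\Gamma(v_r+\frac12)}\right)^{1/2}
\frac{\Gamma(x)}{\prod_r\Gamma(x-v_r+\frac12)\prod_k\Gamma(p_k-x+1)} .
\end{equation}
It is invariant under relabellings of the tetrahedron, since these permute the $v_r$ and the $p_k$.

The function $T$ is holomorphic for $\re x>0$, real on the real axis, and zero at all positive integers outside the range of summation. Let $\gamma$ be a path in $\re x>0$ which starts at a non-integer real point below $\max v_r$, runs through the upper half plane $\HH$, and ends at a non-integer real point above $\min p_k$. By the residue theorem, \eqref{eq:Racah} is the integral of $T(x)/(2i\sin\pi x)$ over the counterclockwise loop formed by $\gamma$ and its mirror image. The two halves give complex conjugate contributions, so
\begin{equation}\label{eq:contour}
\{6j\}=2\re\int_\gamma\frac{e^{i\pi x}\,T(x)}{1-e^{2\pi ix}}\,dx .
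\end{equation}

\subsection{The action}

All logarithms and roots are principal. Put $\eta(z)=z\log z-z$. For fixed $s$, Stirling's series \cite[\S5.11]{DLMF} is
\begin{equation}\label{eq:Stirling}
\Gamma(z+s)\sim\sqrt{2\pi}\,z^{s-\frac12}e^{\eta(z)}\Big(1+\sum_{n\geq1}\sigma_n(s)z^{-n}\Big),
\end{equation}
uniformly as $z\to\infty$ in any closed subsector of $|\arg z|<\pi$. Combined with the reflection formula, it gives the cruder estimate
\begin{equation}\label{eq:crude}
\log|\Gamma(z+s)|=\re\eta(z)+O\big(\log(2+|z|)\big)
\end{equation}
for all $z$ such that $z+s$ has distance at least $\frac12$ from the integers.

Accordingly, for $x\in\HH$ and any $l\in\cT$ we define an action $f$ and an amplitude $g$ by
\begin{align}
f(x)&=i\pi x+\eta(x)-\sum_r\eta(x-v_r)-\sum_k\eta(p_k-x)
+\frac12\sum_{k,r}\eta(p_k-v_r)-\frac12\sum_r\eta(v_r),\label{eq:f}\\
g(x)&=\frac{1}{2\pi}\,x^{-1/2}\prod_k(p_k-x)^{-1/2} .
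\end{align}
The action extends continuously to the real axis. Since $\sum v_r=\sum p_k$, it is homogeneous of degree $1$ in $(x,l)$. For $x/|l|$ in a compact subset of $\HH$, the term $e^{2\pi ix}$ is exponentially small and \eqref{eq:Stirling} gives
\begin{equation}\label{eq:integrand}
\frac{e^{i\pi x}\,T(x)}{1-e^{2\pi ix}}\sim e^{f(x)}g(x)\Big(1+\sum_{n\geq1}s_n(x,l)\Big),
\end{equation}
where $s_n$ is smooth and homogeneous of degree $-n$.

To describe $f'=\partial f/\partial x$ we introduce the polynomials
\begin{equation}
P(x)=x\prod_k(x-p_k),\qquad Q(x)=\prod_r(x-v_r),\qquad q=Q-P,
\end{equation}
and the angles
\begin{equation}
\alpha_0=\arg x,\qquad\alpha_r=\arg(x-v_r),\qquad\beta_k=-\arg(p_k-x).
\end{equation}
These lie in $(0,\pi)$, and $0<v_r<p_k$ implies $\alpha_0<\alpha_r$ and $\alpha_r+\beta_k<\pi$. Differentiating \eqref{eq:f} gives
\begin{equation}\label{eq:fprime}
e^{f'}=\frac{P}{Q},\qquad \im f'=\pi-\Sigma,\qquad \Sigma:=\sum_r\alpha_r+\sum_k\beta_k-\alpha_0 .
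\end{equation}

\section{Stationary point analysis}\label{sec:stationary}

By \eqref{eq:fprime}, stationary points are roots of $q$. We first relate these roots to the tetrahedron and then find a contour through the one in $\HH$.

\subsection{Geometric lemma}

Single out the edge $a$, and let $\Delta_1,\Delta_2$ be the areas of the two faces containing it. Define $\mu,\nu>0$ and $K$ by
\begin{align}
\mu^2&=\prod_{k=2,3}\ \prod_{r=3,4}(p_k-v_r)=\big(a^2-(b-c)^2\big)\big(a^2-(b'-c')^2\big),\label{eq:mu}\\
\nu^2&=v_1v_2(p_1-v_1)(p_1-v_2)=\big((b+c)^2-a^2\big)\big((b'+c')^2-a^2\big),\label{eq:nu}\\
K&=(b^2+c^2-a^2)(b'^2+c'^2-a^2)+2(a^2a'^2-b^2b'^2-c^2c'^2).\label{eq:K}
\end{align}
Heron's formula, the cosine law (appendix \ref{app}) and the formula for the volume of a pyramid give
\begin{equation}\label{eq:trig}
E:=\mu\nu=16\Delta_1\Delta_2,\qquad K=E\cos\theta_a,\qquad 24\,aV=E\sin\theta_a .
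\end{equation}

\begin{lm}\label{lm:geom}
The polynomial $q$ is quadratic and positive on $\mathbb{R}$. Its root $x_+\in\HH$ satisfies
\begin{equation}
q'(x_+)=24iV,\qquad f'(x_+)=0,\qquad f(x_+)=iS .
\end{equation}
Moreover, $\partial S/\partial l_e=\theta_e$ for every edge.
\end{lm}

\begin{proof}
Let $U=(x-v_1)(x-v_2)$ and $W=(p_2-x)(p_3-x)$. The polynomials
\begin{equation}
L_1=U-x(x-p_1),\qquad L_2=W-(x-v_3)(x-v_4)
\end{equation}
are both linear with slope $-2a$, so $D=L_1-L_2$ is a constant. We have
\begin{equation}\label{eq:qL}
q=L_1W-L_2U=L_1(W-U)+DU .
\end{equation}
As $W-U$ is linear with slope $-2a'$, the polynomial $q$ is quadratic with leading coefficient $D+4aa'$. A short expansion (appendix \ref{app}) shows that
\begin{equation}\label{eq:D}
D+4aa'=2(aa'+bb'+cc'),\qquad D(D+4aa')=\mu^2+\nu^2-2K .
\end{equation}
The last expression equals $|\mu-\nu e^{i\theta_a}|^2$, hence $D>0$. We claim that
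\begin{equation}\label{eq:factor}
4a^2D\,q=\big(\mu L_1-\nu e^{i\theta_a}L_2\big)\big(\mu L_1-\nu e^{-i\theta_a}L_2\big).
\end{equation}
The leading coefficients agree by \eqref{eq:D}. At the zero of $L_1$ we have $L_2=-D$, $q=DU$ and $4a^2U=L_1(v_1)L_1(v_2)=\nu^2$, so both sides equal $D^2\nu^2$. At the zero of $L_2$ we have $L_1=D$, $q=DW$ and $4a^2W=L_2(p_2)L_2(p_3)=\mu^2$, so both sides equal $D^2\mu^2$. The two zeros are distinct, which proves \eqref{eq:factor}.

In particular $q>0$ on $\mathbb{R}$. The M\"obius map $L_1/L_2=1+D/L_2$ preserves $\HH$, so $x_+$ is the zero of the first factor in \eqref{eq:factor}. By \eqref{eq:qL},
\begin{equation}\label{eq:ratio}
\frac{U}{W}=\frac{L_1}{L_2}=\frac{\nu}{\mu}\,e^{i\theta_a}\qquad\text{at }x_+ .
\end{equation}
At this point $(\mu-\nu e^{i\theta_a})L_2=-\mu D$, and differentiating \eqref{eq:factor} gives
\begin{equation}
4a^2D\,q'(x_+)=-2a(\mu-\nu e^{i\theta_a})\cdot2i\nu\sin\theta_a\,L_2=4iaDE\sin\theta_a .
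\end{equation}
By \eqref{eq:trig} this is $q'(x_+)=24iV$.

Next we compare arguments in \eqref{eq:ratio}. The sum $\alpha_1+\alpha_2+\beta_2+\beta_3$ lies in $(0,2\pi)$ and is congruent to $\theta_a$ modulo $2\pi$, so it equals $\theta_a$. Together with \eqref{eq:mu} and \eqref{eq:nu} this gives, at $x_+$,
\begin{equation}\label{eq:dfa}
\frac{\partial f}{\partial a}=\log(x-v_1)+\log(x-v_2)-\log(p_2-x)-\log(p_3-x)+\log\frac{\mu}{\nu}=i\theta_a .
\end{equation}
Since $f$ and $q$ are invariant under relabellings, the same holds for every edge. In particular $\theta_{a'}=\alpha_3+\alpha_4+\beta_2+\beta_3$, so that $0<\Sigma<\theta_a+\theta_{a'}+\beta_1<3\pi$. As $e^{f'(x_+)}=1$, \eqref{eq:fprime} forces $\Sigma=\pi$ and $f'(x_+)=0$.

Finally, Euler's identity gives $f(x_+)=\sum_el_e\,\partial f/\partial l_e=iS$. Differentiating this equation in $l_e$ and using $f'(x_+)=0$ yields $\partial S/\partial l_e=\theta_e$.
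\end{proof}

\subsection{The contour}

We take as contour the curve through $x_+$ on which $f'$ is real. It is controlled by one inequality.

\begin{lm}\label{lm:concave}
If $x\in\HH$ and $f'(x)$ is real, then $\re f''(x)<0$.
\end{lm}

\begin{proof}
From $f''=\frac1x-\sum_r\frac1{x-v_r}-\sum_k\frac1{p_k-x}$ we get
\begin{equation}\label{eq:sines}
-2\im x\,\re f''=\sum_r\sin2\alpha_r+\sum_k\sin2\beta_k-\sin2\alpha_0 .
\end{equation}
Since $\Sigma=\pi$, the seven angles $\alpha_r,\beta_k$ add up to $\pi+\alpha_0$. Any partial sum that omits one of the $\alpha_r$ is therefore smaller than $\pi$. Let $\beta=\sum_k\beta_k$, and apply
\begin{equation}
\sin2\xi_1+\sin2\xi_2+\sin2\xi_3-\sin2(\xi_1+\xi_2+\xi_3)=4\prod_{m<n}\sin(\xi_m+\xi_n)
\end{equation}
to the triples $(\beta_1,\beta_2,\beta_3)$, $(\beta,\alpha_1,\alpha_2)$ and $(\beta+\alpha_1+\alpha_2,\alpha_3,\alpha_4)$. The three right hand sides are positive, and the three left hand sides add up to \eqref{eq:sines}.
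\end{proof}

\begin{lm}\label{lm:arc}
There is a smooth arc $x(t)=t+iy(t)$, $t_-<t<t_+$, in $\HH$ through $x_+$, along which $\rho(t)=f'(x(t))$ is real and $\dot\rho<0$. It tends to the real points $t_\pm$, and
\begin{equation}
0<t_-\leq\max v_r,\qquad t_+\geq\min p_k .
\end{equation}
On the closed arc, $\re f<0$ except at $x_+$.
\end{lm}

\begin{proof}
The set $Z=\{x\in\HH:\Sigma=\pi\}$ is closed in $\HH$ and contains $x_+$. It is bounded, because $\Sigma\to3\pi$ at infinity. On $Z$ we have $\partial_y\im f'=\re f''\neq0$, so $Z$ is locally a graph over the real axis. Let $x(t)$ be the maximal such graph through $x_+$. At either end it has no accumulation point in $\HH$, since it could be continued through such a point. Hence $y(t)\to0$ at both ends.

From $\dot\rho=f''\dot x$ and $\re\dot x=1$ we obtain $1=\dot\rho\,\re(1/f'')$, so $\dot\rho<0$ by Lemma \ref{lm:concave}. Since $\frac{d}{dt}\re f(x(t))=\rho$, the function $\re f$ is strictly concave along the arc. Its maximum is $\re f(x_+)=0$, attained at $t_0=\re x_+$.

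It remains to locate the ends. Along the arc $P/Q=e^\rho$, and thus
\begin{equation}
\frac{Q}{q}=\frac{1}{1-e^\rho}<0\quad\text{for }t<t_0,\qquad
\frac{P}{q}=\frac{e^\rho}{1-e^\rho}>0\quad\text{for }t>t_0 .
\end{equation}
As $q>0$ on $\mathbb{R}$, it follows that $Q(t_-)\leq0\leq P(t_+)$. The first inequality gives $\min v_r\leq t_-\leq\max v_r$. Then $t_+>0$, and the second gives $t_+\geq\min p_k$, because $P<0$ on $(0,\min p_k)$.
\end{proof}

\subsection{The complete expansion}

We use Laplace's method in the following form \cite[Theorem 7.7.5]{Hormander}. Let $\phi,\psi$ be smooth complex functions on a compact interval. Suppose that $\re\phi$ attains its maximum only at an interior point $t_0$, where $\dot\phi=0$ and $\re\ddot\phi<0$. Then, as $\lambda\to\infty$,
\begin{equation}\label{eq:Laplace}
\int\psi\,e^{\lambda\phi}\,dt\sim e^{\lambda\phi(t_0)}\sqrt{\frac{-2\pi}{\lambda\ddot\phi(t_0)}}\,\Big(\psi(t_0)+\sum_{n\geq1}\psi_n\lambda^{-n}\Big).
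\end{equation}
The $\psi_n$ are polynomials in $1/\ddot\phi(t_0)$ and the derivatives of $\phi,\psi$ at $t_0$, and the expansion is locally uniform in smooth parameters.

\begin{lm}\label{lm:expansion}
There are smooth complex functions $c_0=1,c_1,c_2,\ldots$ on $\cT$, with $c_n$ homogeneous of degree $-n$, such that for every $M\geq1$
\begin{equation}\label{eq:complex}
\{6j\}=\frac{1}{\sqrt{12\pi V}}\left(\re\Big[e^{i(S+\frac\pi4)}\sum_{n<M}c_n\Big]+O\big(|l|^{-M}\big)\right).
\end{equation}
\end{lm}

\begin{proof}
Write $l=\lambda\hat l$ with $\lambda=|l|$. By compactness it suffices to treat $\hat l$ near a fixed shape. Take the arc of Lemma \ref{lm:arc} for that shape, and choose $\epsilon,\delta>0$ so small that $\re f<-\delta$ and $\re x>0$ on the two rectangles
\begin{equation}
B_\pm=\{x:\ |\re x-t_\pm|\leq\epsilon,\ 0\leq\im x\leq\epsilon\}.
\end{equation}
Cut the arc down to a compact piece through $x_+$ whose ends lie in the interiors of $B_\pm$. By the implicit function theorem this piece varies smoothly with $\hat l$. For nearby shapes it keeps these properties, with the same rectangles, and we still have $t_--\frac\epsilon2<\max v_r$ and $t_++\frac\epsilon2>\min p_k$.

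Now scale the piece by $\lambda$. Join each end to the real axis inside $\lambda B_\pm$, by a horizontal and then a vertical segment, landing at a point of $\mathbb{Z}+\frac12$ beyond $\lambda(t_\pm\pm\frac\epsilon2)$. For large $\lambda$ this is a valid path $\gamma$ in \eqref{eq:contour}. The added segments stay at distance at least $\frac12$ from the integers, so by \eqref{eq:crude} they contribute $O(\lambda^Ce^{-\delta\lambda})$ for some constant $C$.

On the remaining piece we insert \eqref{eq:integrand} and apply \eqref{eq:Laplace} term by term, with $\phi(t)=f(x(t))$ computed for $\hat l$. Here $\ddot\phi(t_0)=f''\dot x^2=\dot\rho\,\dot x$, with $\dot\rho<0$ and $\re\dot x=1$. Hence $\dot x\sqrt{-1/\ddot\phi}=\sqrt{-1/f''}$ with principal roots. Returning to $l$ by homogeneity, we find that the integral has an expansion
\begin{equation}
\kappa\,e^{iS}(1+c_1+c_2+\ldots),\qquad\kappa=g(x_+)\sqrt{\frac{-2\pi}{f''(x_+)}},
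\end{equation}
with $c_n$ as in the statement.

At $x_+$ we have $f''=P'/P-Q'/Q=-q'/P$ and $g^2=-1/(4\pi^2P)$. By Lemma \ref{lm:geom},
\begin{equation}
\kappa^2=-\frac{1}{2\pi q'(x_+)}=\frac{i}{48\pi V} .
\end{equation}
To fix the sign, note that $2\arg g=\sum_k\beta_k-\alpha_0=\pi-\sum_r\alpha_r$ lies in $(-\pi,\pi)$, while $|\arg\sqrt{-1/f''}|<\frac\pi4$ by Lemma \ref{lm:concave}. Thus $|\arg\kappa|<\frac{3\pi}4$, and $\kappa=e^{i\pi/4}/\sqrt{48\pi V}$. Taking twice the real part gives \eqref{eq:complex}.
\end{proof}

The case $M=1$ is the Ponzano-Regge formula.

\section{The Dupuis-Livine property}\label{sec:DL}

To complete the proof of the theorem we have to show that $c_n\in i^n\mathbb{R}$. In this section only the dependence on the length $a$ is displayed.

\subsection{The recursion relation and its symmetry}

Let $K_h$ be the polynomial \eqref{eq:K} with every $l_e^2$ replaced by $l_e^2-h^2/4$, and let $E$ be as in \eqref{eq:trig}. In this notation the three-term recursion relation \cite{SG}, \cite[\S34.5(iii)]{DLMF} is
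\begin{equation}\label{eq:SG}
\sum_\pm\big(a\mp\tfrac12\big)\,E\big(a\pm\tfrac12\big)\,\{6j\}(a\pm1)=2aK_1\,\{6j\}(a).
\end{equation}
We conjugate it by $V^{-1/2}e^{iS}$ and replace the step $1$ by $h$. This defines the operator
\begin{equation}
\cL(h)u=\sum_\pm\frac{(a\mp\frac h2)E(a\pm\frac h2)}{aE(a)}\sqrt{\frac{V(a)}{V(a\pm h)}}\;
e^{\frac ih(S(a\pm h)-S(a))}\,u(a\pm h)-\frac{2K_h}{E(a)}\,u(a).
\end{equation}
Its Taylor series at $h=0$ is $\sum_mh^m\cL_m$, where the $\cL_m$ are differential operators in $a$. They have three properties.
\begin{enumerate}
\item If $u$ is smooth and homogeneous of degree $-n$, then $(\cL(1)u)(\lambda l)=\lambda^{-n}(\cL(1/\lambda)u)(l)$. Hence $\cL_mu$ is homogeneous of degree $-n-m$, and $\cL(1)u\sim\sum_m\cL_mu$ for large $l$.
\item Replacing $h$ by $-h$ exchanges the two terms of the sum and conjugates their coefficients. Hence the coefficients of $\cL_m$ lie in $i^m\mathbb{R}$.
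\item Since $\partial_aS=\theta_a$, we have $\cL_0=2\cos\theta_a-2K/E=0$, and $\cL_1$ is $2i\sin\theta_a\,\partial_a$ plus a multiplication operator.
\end{enumerate}

\begin{lm}\label{lm:transport}
The functions $R_n=\sum_{m=0}^n\cL_mc_{n-m}$ vanish on $\cT$ for all $n\geq0$.
\end{lm}

\begin{proof}
Suppose that $R_m=0$ for $m<n$, and put $w=e^{i(S+\frac\pi4)}R_n$. Inserting \eqref{eq:complex} with $M=n+1$ into \eqref{eq:SG} shows that $\re w=O(|l|^{-n-1})$ at admissible points. If $l$ is admissible and large, so is the point with $a$ replaced by $a+1$, and
\begin{equation}
w(a+1)=e^{i\theta_a}w(a)+O\big(|l|^{-n-1}\big).
\end{equation}
Thus $\re w$ and $\re(e^{i\theta_a}w)$ are both $O(|l|^{-n-1})$. As $\sin\theta_a$ is bounded away from zero, $R_n=O(|l|^{-n-1})$ at admissible points. Far out, every ray in $\cT$ stays within bounded distance of admissible points (take integer spins). Since $R_n$ is continuous and homogeneous of degree $-n$, it vanishes.
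\end{proof}

\subsection{Final result}

The equation $R_1=0$ says that $\cL_11=0$, so $\cL_1=2i\sin\theta_a\,\partial_a$ exactly. For $n\geq1$ the equation $R_{n+1}=0$ therefore reads
\begin{equation}\label{eq:transport}
2i\sin\theta_a\,\frac{\partial c_n}{\partial a}=-\sum_{m=2}^{n+1}\cL_mc_{n+1-m} .
\end{equation}
Assume that $c_m$ takes values in $i^m\mathbb{R}$ for all $m<n$, as is the case for $c_0=1$. By property 2 the right hand side lies in $i^{n+1}\mathbb{R}$, so $\partial c_n/\partial a\in i^n\mathbb{R}$. By the symmetry of the $6j$ symbol, the recursion relation and this argument apply to each of the six edges. Euler's identity now gives
\begin{equation}
c_n=-\frac1n\sum_el_e\frac{\partial c_n}{\partial l_e}\in i^n\mathbb{R} .
\end{equation}
By induction $A_n=i^{-n}c_n$ is real for every $n$, and \eqref{eq:complex} becomes \eqref{eq:main}. This proves the theorem. \qed

\medskip
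For $M=2$ we recover the NLO formula in the form given in \cite{KS},
\begin{equation}
\{6j\}=\frac{1}{\sqrt{12\pi V}}\left(\cos\Big(S+\frac\pi4+A_1\Big)+O\big(|l|^{-2}\big)\right),
\end{equation}
with $A_1$ real and homogeneous of degree $-1$.

\section{Discussion and outlook}\label{sec:discussion}

The proof uses one integration variable and no choice of intertwiners or of their signs. The factorization \eqref{eq:factor} supplies the Regge action and the factor $V^{-1/2}$. Lemma \ref{lm:concave} supplies the contour and fixes the overall sign.

The coefficients can be computed from \eqref{eq:Laplace} without any further integration. The first one is
\begin{equation}
iA_1=s_1-\frac{g''}{2gf''}+\frac{g'f'''}{2g(f'')^2}+\frac{f''''}{8(f'')^2}-\frac{5(f''')^2}{24(f'')^3},
\end{equation}
evaluated at $x_+$, where
\begin{equation}
s_1=\frac1{12x}-\sum_k\frac1{12(p_k-x)}+\sum_r\frac1{24(x-v_r)}+\sum_r\frac1{48v_r}-\sum_{k,r}\frac1{48(p_k-v_r)} .
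\end{equation}
An expression of this type was found in \cite{DL1}, and section \ref{sec:DL} explains why it is purely imaginary. For the regular tetrahedron of edge length $a$ it gives $A_1\approx0.07611/a$, in agreement with the value $31/(288\sqrt2\,a)$ of \cite{DL2}.

Our argument is specific to the $6j$ symbol, because it starts from a single sum. The paper \cite{KS} also discusses the alternation for other planar spin networks under genericity assumptions, and derives a recursion relation of determinant form. We have not treated these further results. It would be interesting to know whether the symmetry argument of section \ref{sec:DL} extends to such networks.

\appendix

\section{Two elementary identities}\label{app}

\subsection{The cosine law}

Let $\mathbf{a},\mathbf{b},\mathbf{c}'$ be the edge vectors leaving the common vertex of $a,b,c'$, so that $|\mathbf{a}-\mathbf{b}|=c$, $|\mathbf{a}-\mathbf{c}'|=b'$ and $|\mathbf{b}-\mathbf{c}'|=a'$. The vectors $\mathbf{a}\times\mathbf{b}$ and $\mathbf{a}\times\mathbf{c}'$ have lengths $2\Delta_1$ and $2\Delta_2$ and enclose the angle $\pi-\theta_a$. Hence
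\begin{equation}
\begin{split}
16\Delta_1\Delta_2\cos\theta_a&=4(\mathbf{a}\cdot\mathbf{b})(\mathbf{a}\cdot\mathbf{c}')-4a^2\,\mathbf{b}\cdot\mathbf{c}'\\
&=(a^2+b^2-c^2)(a^2+c'^2-b'^2)-2a^2(b^2+c'^2-a'^2).
\end{split}
\end{equation}
This expression and $K$ both expand to
\begin{equation}
a^4-a^2(b^2+c^2+b'^2+c'^2-2a'^2)-(b^2-c^2)(b'^2-c'^2).
\end{equation}

\subsection{Proof of \eqref{eq:D}}

Evaluating $L_1-L_2$ at $x=0$ gives $D=v_1v_2+v_3v_4-p_2p_3$. Here
\begin{equation}
\begin{split}
v_1v_2&=a^2+ap_1+(b+c)(b'+c'),\\
v_3v_4&=a'^2+a'p_1+(b+c')(b'+c),\\
p_2p_3&=(a+a')^2+(a+a')p_1+(b+b')(c+c'),
\end{split}
\end{equation}
so $D=2(bb'+cc'-aa')$. With $\zeta=b^2+c^2-a^2$ and $\zeta'=b'^2+c'^2-a^2$ we have
\begin{equation}
\mu^2=(2bc-\zeta)(2b'c'-\zeta'),\qquad\nu^2=(2bc+\zeta)(2b'c'+\zeta').
\end{equation}
Therefore $\mu^2+\nu^2=2\zeta\zeta'+8bcb'c'$, and
\begin{equation}
\mu^2+\nu^2-2K=4(bb'+cc')^2-4a^2a'^2=D(D+4aa').
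\end{equation}
For $\theta_a=0$ this is Bretschneider's relation between the sides, diagonals and angles of a plane quadrilateral.

\end{document}
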